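\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Cov}{Cov}

\title{A Complete Intersection Theorem for Triangulations, and the Forbidden Intersection Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of triangulations of a convex $n$-gon is {\em $t$-intersecting} if any two of its members have at least $t$ diagonals in common. Kalai conjectured that for $t=1$ the largest such family is obtained by fixing an ear. Olarte, Santos, Spreer and Stump asked what happens for larger $t$.

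We determine the largest $t$-intersecting families for every fixed $t$ and all sufficiently large $n$. Put $r=\lfloor (t-1)/2\rfloor$. An optimal family consists of the triangulations that contain at least $t+r$ of $t+2r$ given non-crossing ears. In particular, fixing $t$ diagonals is optimal if and only if $t\le2$. We also solve the corresponding Erd\H{o}s--S\'os problem, in which only intersections of size exactly $t-1$ are forbidden. The answer is unchanged for $t\ne2$, while for $t=2$ it increases by exactly $\lfloor(n-2)^2/4\rfloor-2$.

The proof follows the regularity method of Ellis, Keller and Lifshitz. Its main new ingredients are a comparison between the local limit of a random triangulation and the $\frac14$-biased measure, and a small-set expansion theorem for the Kneser graph of triangulations.
\end{abstract}

\section{Introduction}

We label the vertices of a regular $n$-gon cyclically by $\Z_n$, and write $\T_n$ for the set of its triangulations, each regarded as a set of $n-3$ diagonals. Thus $|\T_n|=C_{n-2}$, where $C_m$ is the $m$th Catalan number. We write $\mu$ for the uniform measure on $\T_n$. The {\em length} of a diagonal is the number of sides of the polygon on its short side, and an {\em ear} is a diagonal of length two. A set of diagonals is {\em complete} if it is non-crossing and triangulates the short side of each of its members. A family $\F$ of sets is {\em $t$-intersecting} if $|S\cap S'|\ge t$ for all $S,S'\in\F$, and {\em $(t-1)$-avoiding} if $|S\cap S'|\neq t-1$ for all $S,S'\in\F$. A {\em $t$-star} in $\T_n$ consists of all triangulations containing $t$ given diagonals. The largest $t$-stars have size $C_{n-2-t}$.

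For families of $k$-element sets, the Erd\H{o}s--Ko--Rado theorem \cite{EKR} identifies the largest $1$-intersecting families, and the Complete Intersection Theorem of Ahlswede and Khachatrian \cite{AK} does the same for every $t$. Erd\H{o}s and S\'os (see \cite{Erdos}) asked whether the answer survives when `$t$-intersecting' is weakened to `$(t-1)$-avoiding'. Frankl and F\"uredi \cite{FF} showed that it does for fixed $k\ge 2t$ and a large ground set. Ellis, Keller and Lifshitz \cite{EKL} did so when the density of the sets is bounded away from $0$ and $1/2$.

Kalai \cite{Kalai} conjectured an Erd\H{o}s--Ko--Rado theorem for triangulations: a $1$-intersecting subfamily of $\T_n$ has at most $C_{n-3}$ members. We are concerned with the following more general question.

\begin{problem}\label{prob}
How large can a $t$-intersecting family $\F\subset\T_n$ be? How large can a $(t-1)$-avoiding family be?
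\end{problem}

Olarte, Santos, Spreer and Stump \cite{OSSS} asked whether $t$-stars remain optimal among $t$-intersecting families when $t>1$. They checked by computer that this is so for $t=2$ and $n\le9$, and showed that it fails for $t=3$ and $n=8$. As far as we know, even the asymptotic answer has not been determined for any $t\ge2$.

For a set $Q$ of size $t+2r$, let $\A(Q)$ be the family of all sets $S$ with $|S\cap Q|\ge t+r$, and let $\A_n(Q)=\A(Q)\cap\T_n$. This family is $t$-intersecting. If $Q$ consists of pairwise non-crossing ears, then any $i$ of them lie in $C_{n-2-i}$ triangulations, so $|\A_n(Q)|$ is a number $f(n,t,r)$ that does not depend on $Q$. Put $f(n,t)=f(n,t,\lfloor(t-1)/2\rfloor)$. For example,
\[
f(n,2)=C_{n-4},\qquad f(n,3)=5C_{n-6}-4C_{n-7},\qquad f(n,4)=6C_{n-7}-5C_{n-8}.
\]
We solve both parts of Problem~\ref{prob} for every fixed $t$ and large $n$.

\begin{theorem}\label{thm:ak}
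For any $t\in\mathbb N$ there exists $n_0(t)$ such that the following holds. If $n\ge n_0(t)$ and $\F\subset\T_n$ is $t$-intersecting, then $|\F|\le f(n,t)$. Equality holds if and only if $\F=\A_n(Q)$, where either $Q$ is a set of $t+2\lfloor(t-1)/2\rfloor$ pairwise non-crossing ears, or $t=2$ and $Q$ is a complete set of two diagonals.
\end{theorem}

\begin{theorem}\label{thm:es}
For any $t\in\mathbb N$ there exists $n_0(t)$ such that the following holds for $n\ge n_0(t)$. If $t\ne2$, then every $(t-1)$-avoiding family $\F\subset\T_n$ has $|\F|\le f(n,t)$, with equality only for the families of Theorem~\ref{thm:ak}. The maximum size of a $1$-avoiding subfamily of $\T_n$ is
\[
C_{n-4}+\left\lfloor (n-2)^2/4\right\rfloor-2.
\]
\end{theorem}

For $t=1$ both theorems reduce to the statement of Kalai's conjecture for large $n$; our subject is the case $t\ge2$. The extra term in Theorem~\ref{thm:es} has a simple source. A triangulation whose diagonals all end at one of two vertices $v,v'$ is disjoint from every triangulation containing the ears that cut off $v$ and $v'$.

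Let $m_{t,r}=\Pr[\Bin(t+2r,\frac14)\ge t+r]$ and $m_t=\max_r m_{t,r}$. The difference $m_{t,r+1}-m_{t,r}$ has the sign of $t-2r-3$, so the maximum is attained precisely when $t-3\le2r\le t-1$. We call such an $r\ge0$ {\em optimal}. A set $Q$ of $t+2r$ diagonals is {\em basic} if $r$ is optimal, and either $Q$ consists of pairwise non-crossing ears, or $r=0$ and $Q$ is complete. Our first tool is a stability theorem.

\begin{theorem}\label{thm:stab}
For any $t\in\mathbb N$ there exists $K_t$ such that the following holds. Let $\epsilon>0$, let $n\ge n_0(t,\epsilon)$, and let $\F\subset\T_n$ be $(t-1)$-avoiding with $\mu(\F)\ge m_t-\epsilon$. Then $\mu(\F\setminus\A_n(Q))\le K_t\epsilon$ for some basic set $Q$.
\end{theorem}

Our second tool says that small sets expand in the Kneser graph of triangulations. For $\B\subset\T_n$, let $N(\B)$ be the family of triangulations that are disjoint from at least one member of $\B$.

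\begin{theorem}\label{thm:exp}
There exist absolute constants $c>0$ and $\theta<1$ such that $\mu(N(\B))\ge c\,\mu(\B)^\theta$ for all $n\ge4$ and all $\B\subset\T_n$.
\end{theorem}

The rest of the introduction discusses earlier work and outlines the proofs. Section~\ref{sec:prior} collects the known results that we need, and encodes triangulations by words. In Section~\ref{sec:limit} we solve the $t$-intersection problem in the local limit. Section~\ref{sec:exp} contains the proof of Theorem~\ref{thm:exp}, and Section~\ref{sec:main} the proofs of Theorems~\ref{thm:ak}, \ref{thm:es} and \ref{thm:stab}. Section~\ref{sec:open} lists some open problems.

\subsection{Intersection problems for triangulations}

Kalai's conjecture is also attributed to Meagher. Olarte, Santos, Spreer and Stump \cite{OSSS} extended it to all pure flag complexes without boundary, and proved the extension in dimension at most three. Molnar, Pohoata, Zheng and Zhu \cite{MPZZ} showed that $\T_n$ cannot be partitioned into fewer than $n-2$ intersecting families. Recently, Leader and Tan \cite{LT} verified Kalai's bound for families in which any two members share a diagonal at a fixed vertex. They also proved the bound $(17/16+o(1))C_{n-3}$ for families in which any two members share an ear.

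Two features make Problem~\ref{prob} awkward. First, $\T_n$ has neither a product structure nor a large symmetry group. Second, an ear lies in about a quarter of all triangulations, however large $n$ is. So the problem is `dense', and lies outside the natural range of the spread approximation method \cite{KZ}.

\subsection{Regularity lemmas and forbidden intersections}

The plan of our proof is taken from \cite{EKL}. There, a regularity lemma approximates a $(t-1)$-avoiding family by a junta on whose slices the family is pseudorandom. Pseudorandom slices realise every bounded intersection size, so the junta has to be $t$-intersecting. A stability theorem then identifies the junta, and a cross-intersection inequality shows that no small perturbation of it is larger. This plan has since been carried out for permutations \cite{EL} and for codes \cite{KLLM}.

In our regularity lemma, the number of coordinates tested for pseudorandomness grows with the size of the junta, as in the strong regularity lemma of Alon, Fischer, Krivelevich and Szegedy \cite{AFKS}. Our use of the Margulis--Russo lemma together with Friedgut's junta theorem goes back to Dinur and Friedgut \cite{DF}. The comparison of pivotal probabilities in Lemma~\ref{lem:surgery} is in the spirit of Aizenman and Grimmett \cite{AG}.

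\subsection{A sketch of our methods}

\subsubsection*{Triangulations and words}
We mark two triangles of a triangulation and erase the diagonals between them. What remains is encoded by a word of $n$ non-negative integers, whose letters behave like independent geometric variables. A rule involving only two consecutive letters guarantees that two words come from disjoint triangulations. This rule has enough slack to produce a sharp threshold, and from the threshold we obtain both the junta approximation and Theorem~\ref{thm:exp}.

\subsubsection*{The local limit}
The junta is a $t$-intersecting family of sets of short diagonals. These diagonals are dependent: crossing ones exclude each other, and nested ones attract each other. We replace them one at a time by independent coins of bias $\frac14$, starting with the longest. For a {\em maximal} $t$-intersecting family, no replacement decreases the measure. This reduces the problem to the biased Complete Intersection Theorem. The argument exploits the fact that faces of the associahedron are defined by a pairwise condition, as do the dual pairs of \cite{OSSS}.

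\subsubsection*{The exact result}
A family close to $\A_n(Q)$ loses more members inside $\A_n(Q)$ than it gains outside, by Theorem~\ref{thm:exp}. The exceptions are triangulations that have almost no diagonal compatible with $Q$. They matter only when $t=2$.

\section{Prior results and techniques}\label{sec:prior}

\subsection{Notation}

Throughout, $t$ is fixed and $n$ is large. Subscripts in $O(\cdot)$ and $\Omega(\cdot)$ indicate what the implied constants may depend on. An {\em ear triangle} of a triangulated polygon is a triangle with two sides on the boundary, that is, a leaf of the dual tree. A {\em strip} is a triangulation with exactly two ear triangles. To {\em flip} a diagonal is to replace it by the other diagonal of the quadrilateral around it. The new diagonal crosses the old one. Any diagonal also crosses its own rotation by one step, so a triangulation is disjoint from its rotation.

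\subsection{The biased measure, influences and juntas}

We write $\mu_{1/4}$ for the law of a random set that contains each element independently with probability $\frac14$. The first assertion below is the biased Complete Intersection Theorem (see \cite{Filmus}). The second is a weak form of the biased stability theorem of \cite{EKL}.

\begin{theorem}\label{thm:biased}
Let $\G$ be a $t$-intersecting family of subsets of a finite set $V$. Then $\mu_{1/4}(\G)\le m_t$. If $\mu_{1/4}(\G)\ge m_t-\epsilon$, where $0<\epsilon<m_t$, then there exist $r\ge0$ and $Q\subset V$ of size $t+2r$ such that $\mu_{1/4}(\G\setminus\A(Q))=O_t(\epsilon)$.
\end{theorem}

Let $\Omega$ be a finite probability space and let $G:\Omega^I\to\{0,1\}$. We write $\Inf_j(G)$ for the probability that $G$ is non-constant on the line in direction $j$ through a random point, and put $\Inf(G)=\sum_j\Inf_j(G)$. We need Friedgut's junta theorem \cite{Friedgut} for general product spaces; see \cite[Section 10.3]{OD}.

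\begin{theorem}\label{thm:friedgut}
For any $\Lambda,\delta>0$ there exists $M$ such that the following holds. If every point of $\Omega$ has probability at least $1/12$ and $\Inf(G)\le\Lambda$, then $G$ agrees, outside an event of probability at most $\delta$, with a $\{0,1\}$-valued function of at most $M$ coordinates.
\end{theorem}

The subadditivity of entropy \cite[Chapter 4]{BLM} gives the isoperimetric inequality
\begin{equation}\label{eq:iso}
\E[G]\log(1/\E[G])\le\Inf(G).
\end{equation}
Finally, if $\psi:\Omega^I\to\mathbb R$ changes by at most $\lambda$ when one coordinate is changed, then
\begin{equation}\label{eq:cov}
|\Cov(G,\psi)|\le\lambda\Inf(G).
\end{equation}
Indeed, write $\psi-\E\psi$ as a sum of martingale differences $D_j$, and let $\E_j$ denote averaging over coordinate $j$. Then $|D_j|\le\lambda$ and $\E_jD_j=0$, so $|\E[GD_j]|=|\E[(G-\E_jG)D_j]|\le\lambda\Inf_j(G)$.

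\subsection{Counting triangulations}

Recall that $C_m=\Theta(4^mm^{-3/2})$. Hurtado and Noy \cite{HN} showed that an $m$-gon has
\[
\frac mk\,2^{m-2k}\binom{m-4}{2k-4}C_{k-2}
\]
triangulations with exactly $k$ ear triangles. In particular it has $m2^{m-5}$ strips for $m\ge4$. The displayed number is at most $m2^m\binom m{2k}$, which gives the following.

\begin{lemma}\label{lem:few}
For large $m$, at most $3^m$ triangulations of an $m$-gon have at most $m/100$ ear triangles.
\end{lemma}

\begin{lemma}\label{lem:contract}
Let $P$ be the polygon obtained by deleting $k$ vertices of the $n$-gon. There is a map $T\mapsto T^*$ from $\T_n$ to the triangulations of $P$ with the following properties.
\begin{enumerate}
\item[(a)] $T^*$ contains every diagonal of $T$ that is a diagonal of $P$, and $T^*$ has no more ear triangles than $T$.
\item[(b)] The map is at most $n^k$-to-one.
\item[(c)] For any $\kappa>0$, the image of any $\B\subset\T_n$ has density $\Omega_{k,\kappa}(\mu(\B)^{1+\kappa})$.
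\end{enumerate}
\end{lemma}

\begin{proof}
By iteration it suffices to treat $k=1$. Merge the deleted vertex into its predecessor $w$, collapsing the triangle on the side between them. Then (a) is clear. We can recover $T$ from $T^*$ and the apex of the collapsed triangle, which is a neighbour of $w$ in $T^*$. This gives (b). In an $m$-gon, the number of triangulations in which a given vertex has exactly $d$ neighbours is the ballot number
\[
\frac{d-1}{m-2}\binom{2m-d-4}{m-3}\le (d-1)2^{2-d}C_{m-3}.
\]
So the degree of $w$ has bounded moments of all orders, and (c) follows from H\"older's inequality.
\end{proof}

Since $C_{m-1}/C_m\to\frac14$, we have $f(n,t,r)/C_{n-2}\to m_{t,r}$. For odd $t\ge3$ there are two optimal values of $r$, and the next lemma breaks the tie.

\begin{lemma}\label{lem:tie}
If $t=2r+3$ and $n$ is large, then $f(n,t,r+1)>f(n,t,r)+3^n$.
\end{lemma}

\begin{proof}
We have $C_m=\int_0^4x^m\,d\sigma(x)$, where $d\sigma=\frac1{2\pi}\sqrt{(4-x)/x}\,dx$. Given $a+b$ non-crossing ears, inclusion--exclusion shows that
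\[
N(a,b)=\int_0^4 x^{n-2-a-b}(x-1)^b\,d\sigma
\]
triangulations contain the first $a$ and none of the other $b$. Adding two ears to $Q$, we find that
\begin{align*}
f(n,t,r+1)-f(n,t,r)&=\binom{t+2r}{r+1}N(t+r+1,r+1)-\binom{t+2r}{r}N(t+r,r+2)\\
&=\binom{t+2r}{r}\int_0^4x^{n-4-t-2r}(x-1)^{r+1}(4-x)\,d\sigma,
\end{align*}
because $(t+r)/(r+1)=3$. The range $[0,1]$ contributes $O_t(1)$, and the rest contributes $\Omega_t(3.5^n)$.
\end{proof}

\subsection{Reduction from triangulations to words}\label{sec:words}

A {\em word} on a set $I$ is an element of $\{0,1,2,\dots\}^I$. We write $\nu$ for the product measure under which each letter equals $k$ with probability $2^{-k-1}$.

Let $g$ be a word on $\Z$. Form the string in which position $l$ contributes $g_l$ copies of a binary operator $\bullet$, followed by a symbol $e_l$ that stands for the side $\{l,l+1\}$. We read this string in Polish notation: an {\em expression} is either a single $e_l$, or $\bullet$ followed by two expressions. The following facts are standard (see \cite[Section 5.3]{Stanley}). Each symbol begins at most one expression. Any two expressions are nested or disjoint. The possible expressions in $e_i,\dots,e_{j-1}$ correspond to the triangulations of the polygon with vertices $i,\dots,j$.

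An {\em arc} is a pair $(i,j)$ with $j\ge i+2$. It has length $j-i$, and it {\em covers} the vertices $i+1,\dots,j-1$. We think of arcs as diagonals, and use the terms `ear', `crossing', `complete' and `basic' accordingly. Let $X=X(g)$ be the set of arcs $(i,j)$ for which the string contains an expression in exactly $e_i,\dots,e_{j-1}$. We call these the {\em arcs of $g$}. They form a complete set, and whether $(i,j)\in X$ depends only on $g_i,\dots,g_{j-1}$.

Suppose that a given expression in $e_i,\dots,e_{j-1}$ has $d_l$ operators at position $l$, so that $\sum d_l=j-i-1$. It occurs in the string exactly when $g_i\ge d_i$ and $g_l=d_l$ for $i<l<j$. Hence
\begin{equation}\label{eq:quarter}
\nu(S\subset X)=4^{-|S|}\quad\text{for every finite complete set $S$.}
\end{equation}
Also, every arc $(i,j+1)$ of $g$ satisfies
\begin{equation}\label{eq:P}
g_j=0,\qquad i=j-1\ \Rightarrow\ g_{j-1}\ge1,\qquad g_{j-1}\ge2\ \Rightarrow\ i=j-1.
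\end{equation}
For the last implication, note that if $\bullet\, e_{j-1}e_j$ is preceded by an operator, then every larger expression containing it continues past $e_j$.

We extend words on $\Z_n$ periodically, and identify arcs of length less than $n/2$ with diagonals.

\begin{lemma}\label{lem:local}
Let $V$ be a set of at most $M$ diagonals, each of length at most $M$. The total variation distance between the law of $T\cap V$ under $\mu$ and the law of $X\cap V$ under $\nu$ tends to $0$ as $n\to\infty$, uniformly in $V$ for fixed $M$.
\end{lemma}

\begin{proof}
Let $S\subset V$ be non-crossing. Suppose that $S$ covers $k$ vertices, and that the regions it cuts off can be triangulated in $N$ ways that contain $S$. Then $\mu(S\subset T)=NC_{n-2-k}/C_{n-2}$, while $\nu(S\subset X)=N4^{-k}$ by \eqref{eq:quarter}. Now use inclusion--exclusion.
\end{proof}

A {\em frame} consists of a polygon spanned by $d\ge3$ vertices of the $n$-gon, called its {\em cell}, together with a triangulation of each region cut off by a side of the cell. The sides of the cell that are diagonals count as diagonals of the frame. The frame is {\em balanced} if each side of the cell cuts off fewer than $n/2$ sides of the $n$-gon. Writing the expressions of the $d$ regions in cyclic order gives a word $g$ on $\Z_n$ with
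\[
d(g):=n-\sum_{l\in\Z_n}g_l=d,\qquad \nu(g)=2^{d}4^{-n}.
\]
By the cycle lemma \cite{DM}, this is a bijection between frames and words with $d(g)\ge3$. The arcs of $g$ are the diagonals of the frame, and the vertices of the cell are the vertices covered by no arc. In particular,
\begin{equation}\label{eq:cell}
\text{if $j+1$ is a vertex of the cell, then $g_j=0$ and $g_{j-1}\le1$.}
\end{equation}

A {\em marking} of $T\in\T_n$ is an unordered pair of distinct triangles of $T$. The triangles on the path between them in the dual tree form a cell, triangulated as a strip. Erasing the diagonals inside this cell leaves a frame, whose word we call the {\em word of the marking}. Thus marked triangulations correspond bijectively to pairs consisting of a word with $d(g)\ge4$ and a strip in its cell. A marking is {\em admissible} if its frame is balanced and neither marked triangle is an ear triangle of $T$. For $\F\subset\T_n$, let $\Phi(\F)$ be the set of words of admissible markings of members of $\F$.

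\begin{lemma}\label{lem:mark}
\begin{enumerate}
\item[(a)] Every $T\in\T_n$ has at least $(n/8-1)^2$ admissible markings.
\item[(b)] For any $\kappa>0$ and any set $A$ of words, the number of marked triangulations whose word lies in $A$ is $O_\kappa(n^2C_{n-2}\,\nu(A)^{1/(1+\kappa)})$.
\item[(c)] Let $g$ be the word of an admissible marking of $T$. Then \eqref{eq:P} holds for every diagonal of $T$, written as an arc $(i,j+1)$ of length at most $n/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a triangle of $T$ containing the centre of the polygon, with sides of lengths $a\ge b\ge c$. Then $a\le n/2$, $b\ge n/4$ and $c\le n/3$. Behind the first side there are $a-1$ triangles, of which at most $a/2$ are ear triangles, and similarly for the second side. Marking one non-ear triangle behind each of these two sides gives an admissible marking.

(b) The number in question is at most $\sum d(g)2^{d(g)-5}\le4^n\,\E[|d|\,1_A]$, where the sum is over $g\in A$ with $d(g)\ge4$. Under $\nu$, the variable $d$ is a sum of $n$ independent identically distributed variables with mean zero and finite moments. So $\|d\|_q=O_q(\sqrt n)$ for every $q$, and H\"older's inequality applies.

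(c) A diagonal of the frame is an arc of $g$, with the stated orientation because the frame is balanced. Any other diagonal of $T$ joins two vertices of the cell, so \eqref{eq:cell} holds. It is not an ear, since neither marked triangle is an ear triangle.
\end{proof}

\begin{definition}
Two words $x,y$ on $I\subset\Z_n$ {\em clash} at $j\in I$ if $x_j=y_j=0$, unless $j-1\in I$ and one of $x_{j-1},y_{j-1}$ is $0$ while the other is at least $2$. They are {\em compatible} if they clash nowhere.
\end{definition}

The following is immediate from \eqref{eq:P}.

\begin{lemma}\label{lem:clash}
If $(i,j+1)$ satisfies \eqref{eq:P} for two words $x,y$ on $\Z_n$, then $x$ and $y$ clash at $j$.
\end{lemma}

\section{Proof of our intersection theorem for the local limit}\label{sec:limit}

In this section $X$ is the set of arcs of a $\nu$-random word on $\Z$. Everything applies equally to a bounded set of diagonals of bounded length, on cutting $\Z_n$ at a vertex that none of them covers.

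\subsection{Replacing arcs by independent coins}

For an arc $u=(a,c)$, let $E_u$ be the event that $X$ contains $c-a-2$ arcs nested strictly under $u$. This is the largest possible number.

\begin{lemma}\label{lem:coin}
Let $L$ be a finite set of arcs, none of which equals, contains or crosses $u$. Then for every $\omega\subset L$,
\[
\nu(u\in X,\ X\cap L=\omega)=\tfrac14\,\nu(E_u,\ X\cap L=\omega).
\]
\end{lemma}

\begin{proof}
The arcs of $L$ that are not under $u$ depend only on letters outside $\{a,\dots,c-1\}$, so they contribute the same factor to both sides. By summation, we may therefore assume that $L$ is the set of all arcs strictly under $u$. Both sides vanish unless $\omega\cup\{u\}$ is complete. In that case $\omega$ is a maximal non-crossing subset of $L$, so $X\cap L=\omega$ if and only if $\omega\subset X$. Now apply \eqref{eq:quarter} to $\omega\cup\{u\}$ and to $\omega$.
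\end{proof}

Let $V$ be a finite set of arcs. For $W\subset V$, let $Y_W$ be the random subset of $V$ that agrees with $X$ on $W$ and contains each element of $V\setminus W$ independently with probability $\frac14$. It takes values in
\[
\Delta_W=\{S\subset V:\ S\cap W\text{ is non-crossing}\}.
\]

\begin{proposition}\label{prop:compare}
Let $\G$ be a $t$-intersecting family of non-crossing subsets of $V$. Then there is a $t$-intersecting family $\widehat\G\supset\G$ of subsets of $V$ such that
\[
\nu(X\cap V\in\G)\le\mu_{1/4}(\widehat\G)\le m_t.
\]
\end{proposition}

\begin{proof}
Let $u$ be a longest arc of $W$, let $W'=W\setminus\{u\}$, and let $\G\subset\Delta_W$ be $t$-intersecting. We find a $t$-intersecting $\G'$ with $\G\subset\G'\subset\Delta_{W'}$ and $\Pr[Y_W\in\G]\le\Pr[Y_{W'}\in\G']$. Iterating from $W=V$ to $W=\varnothing$ and applying Theorem~\ref{thm:biased} then proves the proposition.

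We may enlarge $\G$ to a maximal $t$-intersecting subfamily of $\Delta_W$. It is then closed under taking supersets in $\Delta_W$. Let $\G'$ consist of the members of $\Delta_{W'}$ that contain a member of $\G$. Let $R=Y_W\setminus\{u\}$, and let $R_0$ be obtained from $R$ by deleting the arcs of $W$ that cross $u$. Call $R_0$ {\em critical} if $R_0\notin\G$ and $R_0\cup\{u\}\in\G$. If $u\in X$ then $R=R_0$. Hence, by Lemma~\ref{lem:coin},
\[
\Pr[Y_W\in\G]=\Pr[R\in\G]+\Pr[u\in X,\ R_0\text{ critical}]\le\Pr[R\in\G]+\tfrac14\Pr[R_0\text{ critical}].
\]
On the other hand, $Y_{W'}$ is obtained from $R$ by adding $u$ independently with probability $\frac14$, so
\[
\Pr[Y_{W'}\in\G']\ge\Pr[R\in\G]+\tfrac14\Pr[R_0\text{ critical},\ R\notin\G].
\]
It remains to show that $R\notin\G$ whenever $R_0$ is critical. There is some $S\in\G$ with $|S\cap R_0|<t$. If $|R_0|\ge t$ this follows from maximality, and otherwise we take $S=R_0\cup\{u\}$. Since $|S\cap(R_0\cup\{u\})|\ge t$, we have $u\in S$. So $S$ contains no arc of $W$ that crosses $u$. Therefore $|S\cap R|=|S\cap R_0|<t$, and $R\notin\G$.
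\end{proof}

\subsection{Stability}

\begin{lemma}\label{lem:basic}
There exists $c_t>0$ such that $\nu(X\in\A(Q))\le m_t-c_t$ for every $r\ge0$ and every non-crossing set $Q$ of $t+2r$ arcs that is not basic.
\end{lemma}

\begin{proof}
Take $V=Q$, and replace the arcs by coins one at a time, always choosing an arc that lies under no remaining arc. By Lemma~\ref{lem:coin}, replacing $u$ increases $\Pr[Y_W\in\A(Q)]$ by
\begin{equation}\label{eq:gain}
\tfrac14\Pr\big[E_u\text{ fails},\ |Y_W\setminus\{u\}|=t+r-1\big]\ge0.
\end{equation}
The final value is $m_{t,r}$, so we are done unless $r$ is optimal. In that case it suffices to find a step at which \eqref{eq:gain} is $\Omega_t(1)$.

If $r\ge1$, let $u$ be a shortest member of $Q$ that is not an ear. If $r=0$, let $u$ be a shortest member of $Q$ under which $Q$ is not a triangulation. Let $\ell$ be the length of $u$, and let $Q'$ be the set of arcs of $Q$ strictly under $u$. Order the steps so that $W=Q'\cup\{u\}$ when $u$ is replaced.

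Choose $S\subset Q'$ with $|S|=\max(|Q'|-r,0)$. If $r\ge1$ then $Q'$ consists of non-crossing ears, which occur independently. If $r=0$ then $S=Q'$ is complete. In both cases $S$ is complete, $|S|<\ell-2$, and $\nu(X\cap Q'=S)\ge4^{-|Q|}$. We claim that
\[
\nu(X\cap Q'=S,\ E_u\text{ fails})=\Omega_t(1).
\]
For large $\ell$ this holds because $\nu(E_u)=4C_{\ell-1}/4^{\ell-1}\to0$. For bounded $\ell$, consider the event that each of the $\ell$ letters under $u$ equals the number of arcs of $S$ starting there. It has probability $2^{-\ell-|S|}$, and it forces the arcs under $u$ to be exactly those of $S$.

Finally, $0\le t+r-1-|S|\le|Q|-1-|Q'|$. So with probability $\Omega_t(1)$, exactly $t+r-1-|S|$ of the $|Q|-1-|Q'|$ coins are present.
\end{proof}

\begin{proposition}\label{prop:limitstab}
Let $\G$ be as in Proposition~\ref{prop:compare}, and suppose that $\nu(X\cap V\in\G)\ge m_t-\epsilon$, where $\epsilon>0$ is sufficiently small in terms of $t$. Then there is a basic set $Q\subset V$ such that
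\begin{equation}\label{eq:limitstab}
\nu(X\cap V\in\G,\ X\notin\A(Q))=O_t(\epsilon).
\end{equation}
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:biased} to $\widehat\G$, obtaining $Q$ of size $t+2r$ with $\mu_{1/4}(\widehat\G\setminus\A(Q))=O_t(\epsilon)$. Then $m_{t,r}\ge m_t-O_t(\epsilon)$, so $r$ is optimal, and $\mu_{1/4}(\A(Q)\setminus\widehat\G)=O_t(\epsilon)$.

Order the arcs by decreasing left endpoint, and then by increasing length. Given the letters to the right of $i$, there are $j_1<j_2<\cdots$ such that the arcs of $g$ starting at $i$ are the $(i,j_h)$ with $h\le g_i$. As the geometric law is memoryless, each arc lies in $X$ with probability at most $\frac12$, conditionally on the status of the earlier arcs. We can therefore couple $X$ with a $\mu_{1/4}$-random set $Z\subset V\setminus Q$ so that $X\cap Z=\varnothing$.

With probability $1-O_t(\epsilon)$, we have $D\cup Z\in\widehat\G$ for every $D\subset Q$ of size $t+r$. Suppose that this happens and that $X\notin\A(Q)$. Then $|Q\setminus X|\ge r+1$, so some such $D$ has $|D\cap X|\le t-1$. Thus $|X\cap(D\cup Z)|<t$, and $X\cap V\notin\G$. This proves \eqref{eq:limitstab}, and hence also
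\[
\nu(X\in\A(Q))\ge m_t-O_t(\epsilon).
\]
If two arcs of $Q$ cross, then $X$ contains at most one of them, so $r\ge1$. Deleting both and reducing $r$ by one can only enlarge the event $X\in\A(Q)$. We may therefore assume that $Q$ is non-crossing, and then $Q$ is basic by Lemma~\ref{lem:basic}.
\end{proof}

\section{Proof of our expansion theorem}\label{sec:exp}

\subsection{A sharp threshold for compatible words}

Fix $I\subset\Z_n$, and let $b$ be the number of $j\in I$ with $j-1\notin I$. For a set $A$ of words on $I$, let $N(A)$ be the set of words that are compatible with some member of $A$.

A {\em complementary pair} is a pair of random words in which, independently at each position, one of the two letters is chosen by a fair coin and set to $0$, while the other has law $\nu$ conditioned to be non-zero. Each of the two words has law $\nu$, and they have no common zero.

Compatibility is unaffected if we {\em truncate} each letter $k$ to $\min(k,2)$. Let $\bar A$ be the set of truncations of members of $A$. A truncated complementary pair is uniform on $\Pi=\{(0,1),(0,2),(1,0),(2,0)\}$ at each position. Let $\Omega=\Pi\times\{0,1\}$, where the last coordinate is independent and equals $1$ with probability $\eta$. Write a point of $\Omega^I$ as $(x,y,w)$, and define $G(x,y,w)=1$ if
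\[
\text{some $z\in\bar A$ is compatible with $y$ and has $z_j=x_j$ whenever $w_j=0$,}
\]
and $G(x,y,w)=0$ otherwise. Then $G$ is increasing in $w$, and
\begin{equation}\label{eq:sandwich}
1_{\bar A}(x)\le G(x,y,w)\le1_{N(A)}(y).
\end{equation}
Let $\varphi(\eta)=\E[G]$, and let $K=3\cdot12^3$.

\begin{lemma}\label{lem:surgery}
For $\frac13\le\eta\le\frac23$ we have $\Inf(G)\le K\varphi'(\eta)+b$.
\end{lemma}

\begin{proof}
Let $p_i$ be the probability that changing $w_i$ changes $G$. By the Margulis--Russo lemma, $\varphi'=\sum_ip_i$. Fix $j\in I$ with $j-1\in I$, and let $U=\{j-1,j,j+1\}\cap I$. It suffices to prove that $\Inf_j(G)\le12^3\sum_{i\in U}p_i$.

Fix all coordinates outside $U$. Each assignment to $U$ has probability at least $12^{-3}$. So it is enough to show that if the restriction of $G$ does not depend on $(w_i)_{i\in U}$, then it does not depend on $(x_j,y_j)$ either. Under this hypothesis we may set the $w_i$, $i\in U$, as we please.

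Note that $x_i$ is irrelevant when $w_i=1$, and that $y_i$ enters only through possible clashes at $i$ and $i+1$. Also, no clash can occur at a position where $w$ vanishes. Taking $w_{j-1}=1$, we may change $(x_{j-1},y_{j-1})$ from $(1,0)$ to $(2,0)$ without changing $G$. Taking $w_{j-1}=w_j=0$, we may change it from $(0,1)$ to $(0,2)$. So we may assume that $\{x_{j-1},y_{j-1}\}=\{0,2\}$. Now take $w_j=1$, and $w_i=0$ for the other $i\in U$. Then no clash can occur at $j$ or at $j+1$, so $G$ depends on neither $x_j$ nor $y_j$.
\end{proof}

We draw two consequences. The first says that pseudorandom sets of words contain a compatible pair. For a word $\xi$ on $L\subset I$, write $\nu(A\mid\xi)$ for the probability of $A$ given that the letters on $L$ are $\xi$.

\begin{lemma}\label{lem:qr}
For any $b_0$ and $\delta>0$ there exists $M$ such that the following holds whenever $b\le b_0$. Let $A,A'$ be sets of words on $I$ with $A'\cap N(A)=\varnothing$. Then there is $L_0\subset I$ with $|L_0|\le M$ such that, whenever $L_0\subset L\subset I$, a complementary pair $(\xi,\xi')$ on $L$ satisfies
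\[
\E\min\{\nu(A\mid\xi),\ \nu(A'\mid\xi')\}\le\delta.
\]
\end{lemma}

\begin{proof}
Choose $\eta\in[\frac13,\frac23]$ with $\varphi'(\eta)\le3$. By Lemma~\ref{lem:surgery} and Theorem~\ref{thm:friedgut}, there is a $\{0,1\}$-valued function $h$, depending on a set $L_0$ of at most $M$ coordinates, with $\Pr[G\ne h]\le\delta$. Condition on the coordinates in $L$, with $x$ and $y$ there being the truncations of $\xi$ and $\xi'$. This fixes $h$. By \eqref{eq:sandwich}, the conditional probability of $G=1$ is at least $\nu(A\mid\xi)$, and that of $G=0$ is at least $\nu(A'\mid\xi')$. So the minimum is at most the conditional probability that $G\ne h$.
\end{proof}

The second says that $N(A)$ is large, and has substantial weight under any slowly varying density.

\begin{lemma}\label{lem:wordexp}
Let $I=\Z_n$, let $A\ne\varnothing$, and let $\psi\ge0$ be a bounded function on words that is $\lambda$-Lipschitz in the $\ell_1$ distance. With $\theta_0=e^{-1/(6K)}$, we have
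\[
\E[\psi\,1_{N(A)}]\ge\nu(A)^{\theta_0}\big(\E\psi-18K\lambda\log(1/\nu(A))\big).
\]
In particular, $\nu(N(A))\ge\nu(A)^{\theta_0}$.
\end{lemma}

\begin{proof}
Here $b=0$, and $\varphi\ge\nu(A)$ by \eqref{eq:sandwich}. Lemma~\ref{lem:surgery} and \eqref{eq:iso} give $\varphi'\ge\varphi\log(1/\varphi)/K$ on $[\frac13,\frac23]$. Integrating over $[\frac13,\frac12]$ gives $\varphi(\frac12)\ge\nu(A)^{\theta_0}$. By the mean value theorem, some $\eta\in[\frac12,\frac23]$ has $\varphi'/\varphi\le6\log(1/\nu(A))$. For this $\eta$ we have $\Inf(G)\le6K\varphi\log(1/\nu(A))$.

Let $\bar\psi(y)$ be the conditional expectation of $\psi$ given that the truncated word is $y$. A letter conditioned to be at least $2$ has mean $3$, so $\bar\psi$ changes by at most $3\lambda$ when one letter of $y$ changes. By \eqref{eq:sandwich} and \eqref{eq:cov},
\[
\E[\psi\,1_{N(A)}]\ge\E[G\,\bar\psi(y)]\ge\varphi\,\E\psi-3\lambda\Inf(G).
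\]
The lemma follows; it is trivial when the bracket in its statement is negative.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exp}}

Rotation shows that $|N(\B)|\ge|\B|$, so we may assume that $n$ is large. Let $\beta=\mu(\B)>0$, let $A=\Phi(\B)$ and let $Y=N(A)$. Fix $\kappa>0$ with $\theta_1:=(1+\kappa)\theta_0<1$, and put $\theta=(1+\theta_1)/2$. By Lemma~\ref{lem:mark}(a,b), we have $\nu(A)=\Omega(\beta^{1+\kappa})$.

For each $y\in Y$, choose a word $x\in A$ compatible with $y$, and a triangulation $T_y\in\B$ having an admissible marking with word $x$. By Lemmas~\ref{lem:mark}(c) and \ref{lem:clash},
\begin{equation}\label{eq:avoid}
\text{no arc of $y$ of length less than $n/2$ belongs to $T_y$.}
\end{equation}
We must complete these arcs to triangulations that avoid $T_y$. Note that flipping a diagonal that belongs to $T_y$ produces one that does not.

\medskip\noindent\textbf{Case 1: $\beta^{\theta-\theta_1}\ge n^{-8}$.}
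Let $S_m=\sum_{l=0}^{m-1}(1-y_l)$, and define
\[
\psi(y)=\max\Big\{0,\ 1-n^{-1/2}\max_{0\le m\le n}\big|S_m-10m/\sqrt n\big|\Big\}.
\]
This function is $n^{-1/2}$-Lipschitz, and $\E\psi=\Omega(1)$ by Donsker's theorem. Since $\log(1/\nu(A))=O(\log n)$, Lemma~\ref{lem:wordexp} gives $\E[\psi1_Y]=\Omega(\beta^{\theta_1})$.

Let $y\in Y$ with $\psi(y)>0$. Then $d(y)=S_n>9\sqrt n$, so $y$ is the word of a frame. For $0\le u<n$ and $u<v\le u+n$ we have $S_v-S_u>10(v-u)/\sqrt n-3\sqrt n$. If $(u,v)$ is a side of the cell, then $S_v-S_u=1$, and so $v-u<n/2$. Thus the frame is balanced, and it avoids $T_y$ by \eqref{eq:avoid}.

Fill the cell with any strip. Suppose that a diagonal $(i,j+1)$ of the strip, of length at most $n/2$, belongs to $T_y$. Then $x_j=0$ by Lemma~\ref{lem:mark}(c), while $y_j=0$ and $y_{j-1}\le1$ by \eqref{eq:cell}. Compatibility forces $x_{j-1}\ge2$, so the diagonal is an ear of the $n$-gon. It therefore cuts off one of the two end triangles of the strip. Flipping these at most two diagonals gives some $T'\in N(\B)$.

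Each $T'$ arises from at most $3n^2$ pairs consisting of a word and a strip. Indeed, for each of the two ends of the strip, it suffices to specify either its triangle or the diagonal to be flipped back. Hence
\[
|N(\B)|\ge\frac1{3n^2}\sum_{y\in Y,\ \psi(y)>0}d(y)2^{d(y)-5}=\Omega\big(4^nn^{-3/2}\,\E[\psi1_Y]\big)=\Omega(\beta^{\theta_1}C_{n-2}).
\]

\medskip\noindent\textbf{Case 2: $\beta^{\theta-\theta_1}<n^{-8}$.}
For any word $y$, the arcs of length less than $n/2$ form a balanced frame. We first show that the words giving rise to a fixed frame, with word $g$ and a cell of $d$ vertices, have total measure at most $(n+1)^42^d4^{-n}$.

For such a word, $e=y-g$ counts the operators that begin no arc of length less than $n/2$. It is non-negative and supported on the cell. Let $u,v,w$ be consecutive vertices of the cell. If $e_u>0=e_v$, then $(u,w)$ is an arc of $y$, so $w-u\ge n/2$. At most four vertices $u$ satisfy this inequality, since the numbers $w-u$ sum to $2n$. So the support of $e$ is a union of cyclic intervals of the cell whose right ends lie among four given vertices, and there are at most $(n+1)^4$ possible supports. For each support, the sum of $2^{-\sum e_l}$ over all $e$ is $1$. This proves the bound.

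Now take a frame arising from some $y\in Y$, and fix such a $y$. Suppose that $d\ge4$. A strip in the cell has one diagonal cutting off $k$ sides of the cell, counted from one end, for each $2\le k\le d-2$. By rotational symmetry, a random strip contains any given diagonal of the cell with probability $2/d$. At most $d-3$ diagonals of the cell lie in $T_y$. So by Markov's inequality, at least a third of the strips share at most two diagonals with $T_y$. This gives at least $2^d/32$ ways of filling the cell, a bound that also holds when $d=3$.

For each such filling, at most two flips produce some $T'\in N(\B)$, by \eqref{eq:avoid}. Each $T'$ arises at most $n^4$ times: there are at most $n^2$ ways of undoing the flips, and at most $n^2$ choices for the end triangles. Therefore, by Lemma~\ref{lem:wordexp},
\[
|N(\B)|\ge\frac{4^n\nu(Y)}{32n^4(n+1)^4}=\Omega(n^{-8}\beta^{\theta_1}C_{n-2})=\Omega(\beta^\theta C_{n-2}).
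\]
This completes the proof. \qed

\section{Proof of our forbidden intersection theorem}\label{sec:main}

\subsection{A regularity lemma}

Let $A$ be a set of words on $\Z_n$. For $J\subset\Z_n$, let $f_J$ be the conditional expectation of $1_A$ given the letters on $J$. The {\em windows} of $J$ are its maximal intervals, and its {\em gaps} are the maximal intervals of its complement.

\begin{lemma}\label{lem:reg}
For any $\gamma>0$ and any increasing $H:\mathbb N\to\mathbb N$, there exists $M$ such that the following holds for large $n$. For every $A$ there is a non-empty $J\subset\Z_n$ with $|J|\le M$ such that:
\begin{enumerate}
\item[(1)] every gap of $J$ has size at least $H(|J|)$;
\item[(2)] $\|f_L-f_J\|_2^2\le\gamma$ for every $L\supset J$ with $|L|\le H(|J|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any non-empty set $L$ of bounded size lies in a set of bounded size that satisfies (1). Indeed, we fill in short gaps one at a time. Each step reduces the number of gaps, and for large $n$ the last gap is never filled.

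Start with a single point $J$. If (2) fails for some $L$, replace $J$ by such a superset of $L$. This increases $\|f_J\|_2^2\in[0,1]$ by more than $\gamma$, so the process stops within $1/\gamma$ steps.
\end{proof}

\subsection{Approximation by $t$-intersecting juntas}

\begin{theorem}\label{thm:junta}
For any $t\in\mathbb N$ and $\epsilon>0$, there exists $M$ such that the following holds for large $n$. Let $\F\subset\T_n$ be $(t-1)$-avoiding. Then there is a set $V$ of at most $M$ diagonals, each of length at most $M$, and a $t$-intersecting family $\G$ of non-crossing subsets of $V$, such that
\[
\mu(\{T\in\F:\ T\cap V\notin\G\})\le\epsilon.
\]
\end{theorem}

\begin{proof}
We prove the bound $O(\sqrt\epsilon)$, which suffices. Let $A=\Phi(\F)$, $\tau=8^{-t}/10$ and $\gamma=\epsilon^3\tau/4$.

Say that a word {\em encloses} an interval $\{a,\dots,a'\}$ {\em within distance $k$} if it has an arc $(i,i')$ with $a-k\le i<a$ and $a'+1<i'\le a'+k+1$. If the letters on the interval are fixed and the others are $\nu$-random, this happens with probability tending to $1$ as $k\to\infty$. The reason is that a mean-zero random walk is unbounded in both directions: some operator to the left is still incomplete after $e_{a'+1}$, and it is eventually completed.

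For each $j\in\mathbb N$, we choose the following constants in order.
\begin{itemize}
\item $R\ge1$, such that $j$ random letters are all at most $R$ with probability at least $1-\epsilon$.
\item $k$, such that any interval of size at most $j+2t$, carrying any letters at most $R$, is enclosed within distance $k$ with probability at least $1-1/(10(j+1))$.
\item $R'\ge R$, such that $2k(j+1)$ random letters are all at most $R'$ with probability at least $19/20$.
\item $M'$, as in Lemma~\ref{lem:qr} with $b_0=j+1$ and $\delta=\epsilon/10$.
\item $H(j)$, sufficiently large in terms of $j$, $t$ and all of these.
\end{itemize}
Let $J$ be given by Lemma~\ref{lem:reg}, and use the constants belonging to $j=|J|$. Place an interval $I_0$ of size $2t$ in the middle of a gap, and let $J_1=J\cup I_0$. Let $J_2$ be the set of points within distance $k$ of $J_1$. By (1), the $k$-neighbourhoods of the windows of $J_1$ are disjoint.

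For a word $\alpha$ on $J_2$, let $A_\alpha$ be the set of words on $\Z_n\setminus J_2$ that extend $\alpha$ to a member of $A$. Consider all pairs $\alpha,\alpha'$ with letters at most $R'$ such that $A_{\alpha'}\cap N(A_\alpha)=\varnothing$. For each such pair, take the set $L_0$ given by Lemma~\ref{lem:qr}. Let $L$ be the union of $J_2$ and all these sets. Then $|L|\le H(j)$, so $\|f_L-f_J\|_2^2\le\gamma$.

Call a word $\alpha$ on $J$ {\em good} if its letters are at most $R$, if $f_J(\alpha)\ge\epsilon$, and if $\nu(f_L<\epsilon/2\mid\alpha)\le\tau$. By Markov's inequality,
\begin{equation}\label{eq:good}
\nu(\{g\in A:\ g|_J\text{ is not good}\})\le\epsilon+\epsilon+\frac{4\gamma}{\epsilon^2\tau}=3\epsilon.
\end{equation}
Let $V$ be the set of arcs $(i,i')$ with $\{i,\dots,i'-1\}\subset J$. A word $\alpha$ on $J$ determines its set $X(\alpha)$ of arcs in $V$. Put $\G=\{X(\alpha):\alpha\text{ is good}\}$.

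\begin{claim}
The family $\G$ is $t$-intersecting.
\end{claim}

\begin{proof}
Suppose that $\alpha,\alpha'$ are good and $|X(\alpha)\cap X(\alpha')|=t-1-s$, where $s\ge0$. We extend them to random words $x,y$ on $L$. On $I_0$, both words consist of $s$ copies of the block $1,0$ followed by zeros. This pattern has probability at least $8^{-t}$, and the arcs that it determines are $s$ ears. On $L\setminus J_1$, we let $(x,y)$ be a complementary pair. With probability at least $\frac12$, all of the following hold:
\begin{enumerate}
\item[(i)] $f_L(x)\ge\epsilon/2$ and $f_L(y)\ge\epsilon/2$;
\item[(ii)] both words enclose every window of $J_1$ within distance $k$;
\item[(iii)] all letters of both words on $J_2$ are at most $R'$.
\end{enumerate}
Indeed, each of (i) and (ii) fails with probability at most $\frac2{10}$, and (iii) fails with probability at most $\frac1{10}$.

Conditions (ii) and (iii) depend only on $x|_{J_2}$ and $y|_{J_2}$. Suppose that they hold, and that these restrictions extend to words $\tilde x,\tilde y\in A$ that are compatible on $\Z_n\setminus J_2$. Let $T,T'\in\F$ have admissible markings with words $\tilde x,\tilde y$. We show that $|T\cap T'|=t-1$.

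Let $(i,l+1)$ be a common diagonal, of length at most $n/2$. By Lemmas~\ref{lem:mark}(c) and \ref{lem:clash}, the words clash at $l$. So $l$ lies in a window $W$ of $J_1$. By (ii), the vertex $l+1$ is covered by an arc of each word, so it lies in neither cell. Hence $(i,l+1)$ is an arc of both words, nested under the enclosing arcs. In particular $i$ is within distance $k$ of $W$, and $\tilde x_i,\tilde y_i\ge1$. Since the words are complementary on $J_2\setminus J_1$, we get $i\in W$. Conversely, a common arc inside a window belongs to both $T$ and $T'$. Thus $|T\cap T'|=(t-1-s)+s=t-1$, which is impossible.

So whenever (ii) and (iii) hold, the pair $x|_{J_2},y|_{J_2}$ is one of those used to define $L$. By Lemma~\ref{lem:qr}, the conditional expectation of $\min\{f_L(x),f_L(y)\}$ given this pair is at most $\epsilon/10$. Together with (i), this yields $\frac12\cdot\frac\epsilon2\le\frac\epsilon{10}$, a contradiction.
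\end{proof}

It remains to return to triangulations. Let $T\in\F$ with $T\cap V\notin\G$. At most $|J|$ triangles of $T$ lie under arcs of $V$. So by Lemma~\ref{lem:mark}(a), $T$ has $\Omega(n^2)$ admissible markings that use none of these triangles. The word $g$ of such a marking satisfies $X(g)\cap V=T\cap V$, so $g\in A$ and $g|_J$ is not good. By \eqref{eq:good} and Lemma~\ref{lem:mark}(b) with $\kappa=1$, the triangulations in question have measure $O(\sqrt\epsilon)$.
\end{proof}

\subsection{Stability for avoiding families}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
By increasing $K_t$, we may assume that $\epsilon$ is small. Take $V$ and $\G$ from Theorem~\ref{thm:junta}. By Lemma~\ref{lem:local}, we have $\nu(X\cap V\in\G)\ge m_t-3\epsilon$ for large $n$. Proposition~\ref{prop:limitstab} gives a basic set $Q\subset V$ satisfying \eqref{eq:limitstab}. Applying Lemma~\ref{lem:local} again,
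\[
\mu(\F\setminus\A_n(Q))\le\epsilon+\mu(\{T:\ T\cap V\in\G,\ T\notin\A(Q)\})=O_t(\epsilon).\qedhere
\]
\end{proof}

\subsection{The families $\A_n(Q)$ are locally extremal}

Let $Q$ be a basic set of size $t+2r$. Call $T\in\T_n$ {\em exceptional} if $r=0$ and fewer than $t-1$ diagonals of $T$ cross no member of $Q$. There are no exceptional triangulations if $r\ge1$ or $t=1$.

\begin{lemma}\label{lem:localext}
There exist $c'>0$ and $\theta'<1$, depending only on $t$, such that the following holds for large $n$. Let $\F\subset\T_n$ be $(t-1)$-avoiding, and let $\B$ be the set of non-exceptional members of $\F\setminus\A_n(Q)$. Then
\[
\mu(\A_n(Q)\setminus\F)\ge c'\mu(\B)^{\theta'}.
\]
\end{lemma}

\begin{proof}
We first show that each $T\in\B$ admits sets $D\subset Q$ and $R\subset T\setminus D$ such that
\begin{equation}\label{eq:DR}
|D|=t+r,\qquad D\cup R\text{ is non-crossing},\qquad|D\cap T|+|R|=t-1.
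\end{equation}
Note that $|Q\setminus T|\ge r+1$. If $|T\cap Q|\ge t-1$, we can therefore choose $D$ with $|D\cap T|=t-1$, and take $R=\varnothing$. Otherwise, it suffices to find $D$ such that at least $t-1$ diagonals of $T$ cross no member of $D$. If $r=0$, then $D=Q$ works because $T$ is not exceptional. If $r\ge1$, then $Q$ consists of ears, so all but $\binom{|Q|}2$ diagonals of $T$ cross at most one member of $Q$. For large $n$, there is then some $u\in Q$ such that at least $t-1$ of them cross no member of $Q\setminus\{u\}$. We take $D\subset Q\setminus\{u\}$.

In all cases $D$ is complete. Suppose that $T'\in\T_n$ contains $D\cup R$ and that its other diagonals lie outside $T$. Then $T'\in\A_n(Q)$ and $|T\cap T'|=t-1$, so $T'\in\A_n(Q)\setminus\F$. We count such triangulations $T'$. Put $\beta=\mu(\B)$, and assume that $\beta>0$.

\medskip\noindent\textbf{Case 1: at least half of the members of $\B$ have at least $n/(200t)$ ears.}
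Pass to a subfamily of these, of measure $\Omega_t(\beta)$, on which $D$ and $s=t-1-|D\cap T|$ are constant. For each of its members $T$, there are $\Omega_t(n^s)$ sets $R$ of $s$ ears satisfying \eqref{eq:DR}. By averaging, one such $R$ serves for a subfamily of measure $\Omega_t(\beta)$.

The complete set $D\cup R$ cuts off $O_t(1)$ vertices and leaves a polygon $P$. Fix $\kappa>0$ with $(1+\kappa)\theta<1$, and map the subfamily to $P$ by Lemma~\ref{lem:contract}. The image has density $\Omega_t(\beta^{1+\kappa})$. If a triangulation of $P$ is disjoint from some $T^*$ in the image, then adding $D\cup R$ to it gives a suitable $T'$. So Theorem~\ref{thm:exp} yields $\mu(\A_n(Q)\setminus\F)=\Omega_t(\beta^{(1+\kappa)\theta})$.

\medskip\noindent\textbf{Case 2: at least half of the members of $\B$ have fewer than $n/(200t)$ ears.}
Pass to a subfamily of these on which $D$ and $R$ are constant. Map it, by Lemma~\ref{lem:contract}, to the polygon $P$ left by $D$. The image $\B^*$ has size at least $n^{-O(t)}|\B|$, and all its members contain $R$.

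The diagonals of $R$ divide $P$ into at most $t$ pieces. Let $P_0$ be the largest, with $m\ge n/(2t)$ vertices. Group the members of $\B^*$ according to their restrictions to the other pieces. A subtree of a tree has no more leaves than the tree, so the restrictions to $P_0$ have at most $m/100$ ear triangles. By Lemma~\ref{lem:few}, each group therefore has density $e^{-\Omega_t(n)}$ among the triangulations of $P_0$. By Theorem~\ref{thm:exp}, its neighbourhood there is larger than the group by a factor of $e^{\Omega_t(n)}$.

In each of the other pieces, rotate the triangulation by one step. This operation is injective and produces a disjoint triangulation of the piece. Combining these with the neighbourhoods in $P_0$, and adding $D\cup R$, we obtain $e^{\Omega_t(n)}|\B^*|$ distinct suitable triangulations $T'$. Since $\beta\ge4^{-n}$, we conclude that $\mu(\A_n(Q)\setminus\F)\ge e^{\Omega_t(n)}\beta\ge\beta^{1-\Omega_t(1)}$.
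\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ak} and \ref{thm:es}]
A $t$-intersecting family is $(t-1)$-avoiding, and the families in Theorem~\ref{thm:ak} are $t$-intersecting and have size $f(n,t)$. So let $\F$ be $(t-1)$-avoiding with $|\F|\ge f(n,t)=(m_t+o(1))C_{n-2}$.

Choose $\epsilon>0$ so small that $c'\beta^{\theta'}>\beta$ for all $0<\beta\le K_t\epsilon$. Theorem~\ref{thm:stab} gives a basic set $Q$, of size $t+2r$, with $\mu(\F\setminus\A_n(Q))\le K_t\epsilon$. Let $\mathcal E$ be the set of exceptional members of $\F$. By Lemma~\ref{lem:localext},
\begin{equation}\label{eq:final}
|\F|\le f(n,t,r)+|\mathcal E|,\quad\text{with equality only if }\F=\A_n(Q)\cup\mathcal E.
\end{equation}

If $r=0$, then a diagonal that crosses a member of $Q$ ends at one of the $t$ vertices covered by $Q$. Each vertex is an end of at most two ears. So an exceptional triangulation has at most $3t$ ears, and $|\mathcal E|\le3^n$ by Lemma~\ref{lem:few}. Hence Lemma~\ref{lem:tie} rules out the smaller optimal value of $r$ when there are two, and we have $r=\lfloor(t-1)/2\rfloor$. If $t\ne2$, then $t=1$ or $r\ge1$, so $\mathcal E=\varnothing$. Now \eqref{eq:final} proves both theorems for $t\ne2$.

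Let $t=2$, and let $v,v'$ be the two vertices covered by $Q$. Every diagonal of an exceptional triangulation crosses a member of $Q$. Such a triangulation is therefore disjoint from every member of $\A_n(Q)$. Since $\F$ meets $\A_n(Q)$, it follows that $\mathcal E=\varnothing$ if $\F$ is $2$-intersecting. This completes the proof of Theorem~\ref{thm:ak}.

It remains to find the largest $1$-avoiding family of exceptional triangulations. Any such family can be added to $\A_n(Q)$. All diagonals of an exceptional triangulation end at $v$ or $v'$. If $v$ and $v'$ are adjacent, then it is determined by the triangle on the side $vv'$, so there are at most $n-2$ exceptional triangulations.

Otherwise $Q$ consists of two ears, and the diagonal $vv'$ has $a\ge1$ vertices on one side and $a'\ge1$ on the other, where $a+a'=n-2$. An exceptional triangulation has no diagonal crossing $vv'$, so it contains $vv'$. It is determined by the apexes of the two triangles on $vv'$, and these are arbitrary. Index the apexes by $(i,i')\in[a]\times[a']$, in order from $v$ to $v'$. The triangulations $(i,i')$ and $(l,l')$ share exactly
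\[
1+(a-1-|i-l|)+(a'-1-|i'-l'|)
\]
diagonals. This equals $1$ only for opposite corners of the grid. So if $a,a'\ge2$, the largest $1$-avoiding subfamily has size $aa'-2$. If $\min(a,a')=1$, it has size at most $n-3$. For large $n$ the maximum over all choices is $\lfloor(n-2)^2/4\rfloor-2$, and Theorem~\ref{thm:es} follows from \eqref{eq:final}.
\end{proof}

\section{Conclusion and open problems}\label{sec:open}

We have solved Problem~\ref{prob} when $t$ is fixed and $n$ is large. Because of Lemma~\ref{lem:reg}, our value of $n_0(t)$ is enormous, and the proof says nothing about small polygons. The computations of \cite{OSSS} suggest that $C_{n-4}$ is the maximum size of a $2$-intersecting family for every $n\ge5$. It would also be interesting to know how fast $t$ may grow with $n$ in Theorem~\ref{thm:ak}. The theorem must change once $t$ is about $n/4$, since a polygon has at most $n/2$ pairwise non-crossing ears.

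We made no attempt to optimise the exponent in Theorem~\ref{thm:exp}. What is its best possible value?

\end{document}
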